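\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\jj}{\mathfrak j}
\newcommand{\vv}{\mathsf v}
\newcommand{\LL}{\mathsf L}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\depth}{depth}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of lengths of ideals]{Sets of lengths in monoids of ideals of Noetherian domains}
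\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a dichotomy for factorizations of ideals in Noetherian domains which are semilocal or have nonzero conductor. If the completion at every maximal ideal has an associated prime of dimension one, then the monoid of nonzero ideals has finite catenary degree. Otherwise, every finite nonempty set of integers greater than one is the set of lengths of an ideal. For one-dimensional domains of this kind, and hence for all orders in number fields, we prove the Structure Theorem for Sets of Lengths, both for the monoid of nonzero ideals and for the monoid of nonzero divisorial ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Every nonzero ideal of a Noetherian domain $R$ is a product of multiplicatively irreducible ideals, and in a Dedekind domain such a factorization is unique. This paper determines when the non-uniqueness in the monoid $\II(R)$ of nonzero ideals is governed by finite invariants, and what happens when it is not. We begin with the two types of arithmetic that will occur, and then turn to earlier work on ideals.

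The set of lengths $\LL(a)$ of an element $a$ of an atomic monoid consists of all $k$ such that $a$ is a product of $k$ atoms. In a Krull monoid with finite class group, any two factorizations of an element can be joined by steps of bounded size, which means that the catenary degree is finite. Moreover, sets of lengths are periodic apart from bounded initial and final parts. This is the Structure Theorem for Sets of Lengths (\cite[Chapter 4]{GHK}). At the other extreme, Kainrath \cite{Ka} proved that in a Krull monoid with infinite class group and prime divisors in all classes, every finite nonempty subset of $\N_{\ge2}$ is a set of lengths. One then says that the system of sets of lengths is {\it full}.

Monoids of invertible ideals are cancellative and accessible to the classical methods. The monoid $\II(R)$ is cancellative only for Dedekind domains, and its arithmetical study was begun in \cite{FGKT}. Geroldinger and Reinhart \cite{GR} considered monoids of ideals which are finitely generated up to a free abelian factor, and obtained the finiteness of the monotone catenary degree and the structure of unions of sets of lengths. Catenary degrees were then studied for quadratic orders \cite{BrGR} and for stable orders \cite{BaGR}. To the best of our knowledge, the Structure Theorem for Sets of Lengths has remained open for $\II(R)$ even for general orders in number fields. In higher dimension, Geroldinger and Khadam \cite{GK} showed that the arithmetical finiteness properties break down for polynomial rings in at least two indeterminates, and they conjectured that the system of sets of lengths is full for these rings (\cite[Conjecture 5.12]{GK}; see \cite{BC,BCK} for later work).

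Our main result (Theorem \ref{5.1}) says that the two types of arithmetic are separated by a property of the completions, and that nothing lies in between.
\begin{itemize}
\item[] {\it Let $R$ be a Noetherian domain, not a field, which is semilocal or has nonzero conductor $(R:\overline R)$. If, for every maximal ideal $\m$, the completion of $R_\m$ has an associated prime of dimension one, then $\II(R)$ has finite catenary degree. Otherwise, the system of sets of lengths of $\II(R)$ is full.}
\end{itemize}
The first alternative occurs in every positive Krull dimension (Remark \ref{5.4}). For excellent domains and for integrally closed domains it means that $\dim R=1$, and it is equivalent to the Structure Theorem for Sets of Lengths (Corollary \ref{5.2}).

Section \ref{3} contains the finiteness results. Its main result, Theorem \ref{3.4}, is the Structure Theorem for Sets of Lengths for monoids of $r$-ideals. It covers all one-dimensional Noetherian domains with finitely many non-invertible maximal ideals. There is no assumption on the number of atoms or on the residue fields, and the conductor may be zero.

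In Section \ref{4} we construct ideals with prescribed sets of lengths. Theorem \ref{4.7} needs only one maximal ideal violating the above condition, for instance one of depth at least two. So the polynomial rings over Noetherian domains considered in \cite{GK} are a special case. The construction cannot rely on regularity or on prime elements. Its main tool, Proposition \ref{4.4}, is modelled on Zariski's factorization theorem for complete ideals in two-dimensional regular local rings (\cite[Appendix 5]{ZS}). In Section \ref{5} we put the two parts together.

\section{Background on monoids of ideals and their arithmetic}\label{2}

Our notation follows \cite{GHK,GR}. In particular, $\N$ is the set of positive integers, and $[a,b]$ is the set of integers between $a$ and $b$.

\smallskip\noindent
{\bf Factorizations.} Monoids are commutative and unit-cancellative (that is, $a=au$ forces $u$ to be invertible). Let $H$ be a reduced atomic monoid. The {\it distance} of two factorizations is the larger of their lengths after the common atoms have been removed. The {\it catenary degree} $\mathsf c(H)$ is the least $N\in\N_0\cup\{\infty\}$ such that any two factorizations of any $a\in H$ are joined by a chain of factorizations of $a$ with successive distances at most $N$. The set of distances $\Delta(H)$ consists of the differences of consecutive elements of the sets $\LL(a)$, and it is bounded by $\mathsf c(H)$.

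A finite set $L\subset\Z$ is an {\it almost arithmetical multiprogression} (AAMP) with difference $d$ and bound $M$ if
\[
L=y+(L'\cup L^*\cup L'')\subset y+\mathcal D+d\Z,
\]
where $y\in\Z$, $\{0,d\}\subset\mathcal D\subset[0,d]$, $0\in L^*=(\mathcal D+d\Z)\cap[0,\max L^*]$, $L'\subset[-M,-1]$, and $L''\subset\max L^*+[1,M]$. The {\it Structure Theorem for Sets of Lengths} holds for $H$ if all sets of lengths are AAMPs with a common bound and with differences in a finite set. Note that a finite nonempty set $L$ satisfying
\begin{equation}\label{aamp}
(L+d\Z)\cap[\min L+M,\max L-M]\subset L
\end{equation}
is an AAMP with difference $d$ and bound $2M+d$. The catenary degree of a coproduct is the supremum of the catenary degrees of the factors, and the Structure Theorem passes to finite direct products (\cite[Lemma 3.7]{GR}).

\smallskip\noindent
{\bf Ideals.} Let $R$ be a domain with quotient field $K$ and integral closure $\overline R$. If $R$ is Noetherian, then $\II(R)$ is a reduced atomic monoid with finite sets of lengths (\cite[Proposition 2.2]{GK}). As in \cite{GR}, we consider ideal systems $r$ whose $r$-ideals are ring ideals, and $\II_r(R)$ is the semigroup of nonzero $r$-ideals with the product $(I,J)\mapsto(IJ)_r$. For fractional ideals $J$ and $g\in K^\times$ we have $(gJ)_r=gJ_r$ and $J\subset J_r\subset J_v=(R:(R:J))$. If $\vv$ is a discrete valuation which is nonnegative on $R$, then $\vv(J)$ denotes its minimum on $J$.

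\begin{lemma}\label{2.1}
Let $(R,\m)$ be a one-dimensional local Noetherian domain, $r$ an ideal system on $R$, and $\vv$ a nontrivial discrete valuation of $K$ which is nonnegative on $R$.
\begin{enumerate}
\item $\vv\colon\II_r(R)\to\N_0$ is a homomorphism which is positive on proper ideals. Hence $\II_r(R)$ is an atomic monoid with finite sets of lengths.
\item Divisors in $\II_r(R)$ of principal ideals are principal, and every nonzero ideal contains $(\m^n)_r$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\neq0$ be an ideal. Since $\overline R$ is a semilocal principal ideal domain, $J\overline R=g\overline R$ for some $g$. The ring $S=R[g^{-1}J]$ is finite over $R$, and with $\mathfrak c=(R:S)$ we get $g^{-1}J_v\subset(R:\mathfrak c)=(\mathfrak c:\mathfrak c)\subset\overline R$. So $J_r\subset J\overline R$, which gives 1 and $\m_r=\m$. If $(JJ')_r=tR$, then $t^{-1}JJ'\not\subset\m$, so $J$ is invertible and hence principal. Finally, $\m^n\subset tR$ implies $(\m^n)_r\subset tR$.
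\end{proof}

\noindent
{\bf Completions.} It is convenient to have a name for the condition in the main result.

\begin{definition}\label{2.2}
A nonzero maximal ideal $\m$ of a Noetherian domain $R$ is called {\it thin} if the completion $\widetilde{R_\m}$ of $R_\m$ has an associated prime $P$ with $\dim\widetilde{R_\m}/P=1$.
\end{definition}

\begin{lemma}\label{2.3}
Let $\m$ be a nonzero maximal ideal of a Noetherian domain $R$.
\begin{enumerate}
\item The ring $T=\bigcup_{n}(R:\m^n)$ is finite over $R$ if and only if $\m$ is not thin.
\item If $\m$ has height one, then it is thin. If $\m$ is thin, then $\depth R_\m=1$.
\item If $R_\m$ is integrally closed, or excellent, or a homomorphic image of a Cohen--Macaulay local ring, then $\m$ is thin if and only if it has height one.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $(B,\n)$ be the completion of $R_\m$. Then $H^0_\n(B)=0$ and $H^1_\n(B)\cong H^1_\m(R)\cong T/R$. By Grothendieck's Finiteness Theorem (\cite[Theorem 9.5.2]{BS}), the least $i$ such that $H^i_\n(B)$ is not finitely generated is the minimum of $\depth B_P+\dim B/P$ over all primes $P\ne\n$. This minimum is $1$ precisely when $\m$ is thin.

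2. The first assertion is clear, and $\depth R_\m\ge2$ implies $T=R$.

3. The integrally closed case follows from 2 and Serre's criterion. In the other cases, $\dim B/P=\dim B$ for all associated primes $P$ of $B$ (\cite[Theorems 31.7 and 32.2]{Ma} and \cite[Theorem 2.1.15]{BH}).
\end{proof}

\section{Finite catenary degrees and the structure of sets of lengths}\label{3}

Products of $r$-ideals in this section are $r$-products. For principal ideals of one-dimensional local domains, the boundedness of minimal lengths is studied in \cite[Theorem 3.1.5]{GHK} and \cite{GRo}. We need a result for all ideals and in all dimensions.

\begin{proposition}\label{3.1}
Let $R$ be a semilocal Noetherian domain such that every maximal ideal $\m$ is thin and no $\widetilde{R_\m}$ is a domain. Let $H=\II(R)$, or let $R$ be one-dimensional local and $H=\II_r(R)$. Then there is some $\mu\in\N$ with $\min\LL(J)\le\mu$ for all $J\in H$, and $\mathsf c(H)\le\mu+1$.
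\end{proposition}

\begin{proof}
We start with the following assertion.
\begin{enumerate}
\item[{\bf A.}] For every maximal ideal $\m$ there is some $b\in\N$ such that every $J\in H$ is a product of at most $b$ factors, each of which is an atom or is not contained in $\m^b$.
\end{enumerate}

{\it Proof of} {\bf A}. Set $B=\widetilde{R_\m}$ and $Q=K\otimes_RB$. Let $P$ be an associated prime of $B$ with $\dim B/P=1$. Then $P\ne0$, and $P\cap R=0$ by flatness. The integral closure $V$ of $B/P$ is a discrete valuation domain which is finite over $B/P$. Let $F$ be its quotient field, $\vv$ its valuation, and $\pi\colon Q\to F$ the natural map. The $B$-module $V$ embeds in $B/P$, and $B/P$ embeds in $B$. So there is an injective $Q$-linear map $\iota\colon F\to Q$ with $\iota(V)\subset B$. Put $\kappa=\pi(\iota(1))$ and $u_c=1+\iota(c)$ for $c\in F$. Then
\[
u_cu_{c'}=u_{c+c'+\kappa cc'}\qquad\text{and}\qquad\pi(u_c)=1+\kappa c .
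\]
Thus the elements $u_c$ with $1+\kappa c\ne0$ form a group.

Let $u$ belong to this group, and choose $n$ with $\m^nu^{\pm1}\subset B$. By flatness, $u\in(R:\m^n)B\subset(R:\m^n)+\m^{n+1}B$. Hence $uB=gB$ for some $g\in(R:\m^n)$. The fractional ideal $gR+\m^n$ extends to $uB$ and is trivial at all other maximal ideals. These properties determine it, and it is invertible and hence principal. We write $uJ$ for its product with $J\in H$. Since $u_cw=w+\iota(c\pi(w))$ for $w\in R$, we have
\begin{equation}\label{twist}
u_cJ\in H\quad\text{whenever}\quad\vv(c)+\vv(J)\ge0 .
\end{equation}

\smallskip\noindent
CASE 1: $\kappa\ne0$.

Let $a=\max\{1,\vv(\kappa)\}$, let $\varpi$ be a prime element of $V$, and set $p=u_{(\varpi-1)/\kappa}$. Then $p^k=u_{(\varpi^k-1)/\kappa}$ and $\vv(p^kJ)=\vv(J)+k$ for $k\in\Z$. By \eqref{twist}, $p^kJ\in H$ if both $\vv(J)$ and $\vv(J)+k$ are at least $a$.

The element $\iota(1)$ is annihilated by $P\neq 0$, so it lies in an associated prime $P'$ of $B$, and $p\equiv1\bmod P'Q$. Restrict to $K$ a discrete valuation dominating $B/P'$, and add to it one discrete valuation dominating $R_\n$ for each maximal ideal $\n\ne\m$. Taken on ideals, this sum is a homomorphism $\omega\colon H\to\N_0$ which is positive on proper ideals and is invariant under multiplication by powers of $p$.

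Among all decompositions $J=J_1J_2$ in $H$ with $\vv(J_1)\le a$ choose one with $\omega(J_2)$ minimal. Suppose that $\vv(J_2)\ge2a$ and that $J_2=J_3J_4$ with proper factors, say with $\vv(J_3)\ge a$. For $k=\max\{0,\vv(J_1J_4)-a\}$, the decomposition $J=(p^{-k}J_1J_4)(p^kJ_3)$ contradicts the minimality. So $J_2$ is an atom or $\vv(J_2)<2a$, and $b=2a$ will do.

\smallskip\noindent
CASE 2: $\kappa=0$.

Now $u_cu_{c'}=u_{c+c'}$ and $\vv(u_cJ)=\vv(J)$. By the Artin--Rees Lemma there is some $a$ with $\iota(V^\times)\cap\m^aB=\emptyset$. Consequently,
\begin{equation}\label{shallow}
\text{for each $G\in H$ there is some $c$ with $\vv(c)\ge-\vv(G)$ and $u_cG\not\subset\m^a$}.
\end{equation}
Indeed, if $c=0$ does not work, then any $c$ with $\vv(c)=-\vv(G)$ does. Choose $a'$ such that every product in $H$ of $a'$ ideals contained in $\m$ lies in $\m^a$.

We may suppose that $\nu=\vv(J)>0$, and we claim that $J$ is divisible by an atom $U$ with $\vv(U)\ge\nu/(4a')$. If all atoms in some factorization have value less than $\nu/4$, then $J=GG'$ with $\nu/4\le\vv(G)\le\nu/2$. With $c$ as in \eqref{shallow}, we have $J=(u_cG)(u_{-c}G')$ in $H$. Fewer than $a'$ atoms in a factorization of $u_cG$ have positive value, and the claim follows.

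Write $J=UJ_1$ and factor $J_1$. Keep the atoms of value greater than $\vv(U)/4$. Collect the others into products $G_1,\ldots,G_k$ of value at most $\vv(U)/2$, all but the last of which have value greater than $\vv(U)/4$. This writes $J_1$ as a product of at most $16a'+1$ factors. Choose $c_i$ for $G_i$ as in \eqref{shallow} and put $c=c_1+\ldots+c_k$, so that $\vv(c)\ge-\vv(U)/2$. We replace each $G_i$ by $u_{c_i}G_i$ and $U$ by $u_{-c}U\in H$. The last ideal is still an atom: if $u_{-c}U=U_1U_2$ with $\vv(U_1)\ge\vv(U)/2$, then $u_cU_1\in H$ is proper and $U=(u_cU_1)U_2$, whence $U_2=R$. \qed({\bf A})

\smallskip
Apply {\bf A} for one maximal ideal after the other, each time to the factors which are not yet atoms. Then $J$ becomes a product of boundedly many factors, each of which is an atom or lies in none of the ideals $\m^{b}$ (with $b$ depending on $\m$). Factors of the second kind have bounded lengths, and this yields $\mu$. A factorization of length greater than $\mu$ can be shortened by replacing $\mu+1$ of its atoms, and two factorizations of length at most $\mu$ have distance at most $\mu$. Thus $\mathsf c(H)\le\mu+1$.
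\end{proof}

\begin{lemma}\label{3.2}
Let $(B,\n)$ be a complete one-dimensional Cohen--Macaulay local ring which is not a domain, and let $Q$ be its total quotient ring. If a homomorphism $\ell$ from $Q^\times$ to an additive abelian group takes the same value $g$ on all irreducible regular elements of $B$, then $g=0$.
\end{lemma}

\begin{proof}
Fix a regular element $t\in\n$, so that $Q=B[t^{-1}]$. Let $P$ be a minimal prime and $w\in P\setminus\n P$. We claim that all elements of $w+\n^n$ are irreducible if $n$ is large. Suppose that one of them equals $bb'$ with $b,b'\in\n$. One factor, say $b$, has value at least $n/2$ in the integral closure of $B/P$. Since this closure is finite over $B/P$, we get $b\in P+\n^{n'}$, where $n'\le n$ depends only on $n$ and tends to infinity with $n$. Thus $w\in\n P+\n^{n'}$, which is false for large $n'$.

For all large $n$, the element $w+t^n$ is regular and hence $\ell(w+t^n)=g$. If $1+s\in Q^\times$ and $sP=0$, then $(w+t^n)(1+s)=w+t^n(1+s)$ is also irreducible for large $n$. Therefore $\ell(1+s)=0$.

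We use induction on the length of $Q$. If $Q$ is reduced, then the units $1+s$ just considered, for all $P$, generate $Q^\times$, and so $g=0$. Otherwise, let $\mathfrak s$ be a minimal nonzero nilpotent ideal of $Q$. It is annihilated by some $P$, so $\ell$ factors through $(Q/\mathfrak s)^\times$. If $Q/\mathfrak s$ is a field, then $w\in\mathfrak s$ and $g=\ell(w+t^n)=n\ell(t)$ for all large $n$, whence $g=0$. If it is not a field, the induction hypothesis applies to the image of $B$ in $Q/\mathfrak s$, because preimages in $B$ of irreducible regular elements are irreducible and regular.
\end{proof}

\begin{proposition}\label{3.3}
Let $(R,\m)$ be a one-dimensional local Noetherian domain and $r$ an ideal system on $R$. Then $\II_r(R)$ has finite catenary degree and satisfies the Structure Theorem for Sets of Lengths. If the completion of $R$ is not a domain, then there is some $M\in\N$ such that $[M,\max\LL(I)-M]\subset\LL(I)$ for all $I\in\II_r(R)$.
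\end{proposition}

\begin{proof}
Let $B$ be the completion of $R$.

\smallskip\noindent
CASE 1: $B$ is not a domain.

Let $\mu$ be as in Proposition \ref{3.1}, which also settles the catenary degree. Up to units, the monoid of regular elements of $B$ is isomorphic to $R^\bullet=R\setminus\{0\}$. The length of a factorization modulo $\delta=\gcd\Delta(R^\bullet)$ (where $\gcd\emptyset=0$) therefore defines a homomorphism as in Lemma \ref{3.2}, with $g=1\in\Z/\delta\Z$. So $\delta=1$, and $1\in\Delta(R^\bullet)$ by \cite[Proposition 1.4.4]{GHK}. Taking a power of an element with two consecutive lengths and using Lemma \ref{2.1}, we find $t\in R^\bullet$ and $k,N\in\N$ with $[k,k+\mu]\subset\LL(tR)$ and $(\m^N)_r\subset tR$.

Let $I=U_1\cdots U_n$ be a factorization of maximal length and $j\in[0,n-N]$. Then $I=U_1\cdots U_j\cdot tR\cdot J$ for some $J\in\II_r(R)$. Since $\min\LL(J)\le\mu$, we obtain $j+k+\mu\in\LL(I)$. Thus $M=\max\{N,k+\mu\}$ has the required property, and \eqref{aamp} holds with $d=1$.

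\smallskip\noindent
CASE 2: $B$ is a domain.

Then $\overline R$ is a discrete valuation domain, with valuation $\vv$ say, and the $R$-module $\overline R/R$ has finite length $\lambda$. Choose $t\in\m$ with $\vv(t)=\vv(\m)=e$, choose $a\in\N$ such that all elements of value at least $a$ lie in $R$, and put $\alpha=a+e$. An ideal of value at least $\alpha$ is the product of $tR$ and a proper ideal. So all atoms have value less than $\alpha$.

If $\vv(I)\ge\alpha^2$, then each factorization of $I$ has at least $\alpha$ atoms, and by refactoring $\alpha$ of them we reach a factorization containing the atom $tR$ at distance at most $\alpha^2$. If $\vv(I)<\alpha^2$, all lengths of $I$ are less than $\alpha^2$. Since $tR$ can be cancelled, induction on $\vv(I)$ gives $\mathsf c(\II_r(R))\le\alpha^2$.

Fix $I$. We call an atom $U$ {\it neutral} if $IU=gI$ for some $g\in K$, and then $\vv(g)=\vv(U)$. The atom $tR$ is neutral. Let $\beta$ be the largest value of a neutral atom. Consider a factorization $I=U_1\cdots U_n$, and write $U_i=g_iJ_i$, where $g_i\in U_i$ has minimal value. The chain
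\[
R\subset J_1\subset J_1J_2\subset\ldots\subset J_1\cdots J_n\subset\overline R
\]
increases strictly at no more than $\lambda$ indices $i$. The corresponding atoms form the {\it core} of the factorization. All other $U_i$ are neutral, and the product $C$ of the core differs from $I$ by a factor in $K^\times$. Applied to a shortest factorization, this gives the second inequality in
\begin{equation}\label{minmax}
e\max\LL(I)\le\vv(I)\le\beta\min\LL(I)+\lambda\alpha .
\end{equation}

Put $b=2\alpha^2$, and take a block of $b$ atoms outside the core, with product $G$. Then $CG=gC$ with $\vv(g)=\vv(G)$. Let $U$ be any neutral atom, say $CU=g'C$. Write $g=g'^{\,k}c$ with $k\ge0$ and $a\le\vv(c)<a+\vv(U)$. Then $c\in R$ and $CG=C\cdot U^k\cdot cR$. So the block can be replaced by $k$ copies of $U$ and a factorization of $cR$. The number of new atoms is at most $b\alpha$ and differs from $\vv(G)/\vv(U)$ by less than $2\alpha$. If all atoms of the block have value greater than $e$ and $U=tR$, then $\vv(G)/e\ge b+2\alpha$, and the length increases. If all have value less than $\beta$ and $\vv(U)=\beta$, then $\vv(G)/\beta\le b-2\alpha$, and the length decreases. Disjoint blocks can be replaced independently, because the core is left untouched.

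Put $d=(b\alpha)!$ and $N=\lambda+b^2\alpha d$. If at least $N$ of the $U_i$ have value greater than $e$, we find $b\alpha d$ disjoint blocks of the first kind. At least $d$ of them give the same increase $i\in[1,b\alpha]$, and replacing $d/i$ of these shows that $n+d\in\LL(I)$. Otherwise $\vv(I)\le ne+N\alpha$, and $\max\LL(I)\le n+N\alpha$ by \eqref{minmax}. In the same way, either $n-d\in\LL(I)$, or $\vv(I)\ge(n-N)\beta$ and hence $n\le\min\LL(I)+N+\lambda\alpha$. As $n\in\LL(I)$ was arbitrary, \eqref{aamp} holds with $M=2N\alpha$. Neither $d$ nor $M$ depends on $I$.
\end{proof}

We can now state the main result of this section. As usual, $\mathfrak X(R)$ is the set of prime ideals of height one.

\begin{theorem}\label{3.4}
Let $R$ be a domain and $r$ an $r$-Noetherian ideal system with $r$-$\max(R)=\mathfrak X(R)$. Suppose that $R_\p$ is Noetherian for all $\p\in\mathfrak X(R)$ and a discrete valuation domain for almost all of them. Then $\II_r(R)$ has finite catenary degree and satisfies the Structure Theorem for Sets of Lengths.

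In particular, this holds for $\II(R)$ and $\II_v(R)$ if $R$ is a one-dimensional Noetherian domain which is semilocal or satisfies $(R:\overline R)\ne0$.
\end{theorem}

\begin{proof}
Localization is an isomorphism $\II_r(R)\to\coprod_{\p\in\mathfrak X(R)}\II_{r_\p}(R_\p)$ (see the proofs of \cite[Proposition 4.7 and Lemma 4.12]{GR}). So $\II_r(R)$ is the direct product of a free abelian monoid and finitely many monoids to which Proposition \ref{3.3} applies.
\end{proof}

\section{Monoids of ideals with a full system of sets of lengths}\label{4}

In this section we realize a given finite nonempty set $L\subset\N_{\ge2}$ as a set of lengths. The first lemma fixes the ring theoretic setting.

\begin{lemma}\label{4.1}
Let $\m$ be a nonzero maximal ideal of a Noetherian domain $R_0$ which is not thin. Then there are a ring of fractions $R$ of $R_0$, an overring $T$ which is finite over $R$, and nonzero $x,y\in R$ such that, with $\q=xR+yR$ and $\jj=\q T$, the following hold.
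\begin{enumerate}
\item $x,y$ is a regular sequence in $T$.
\item $\jj$ is contained in the Jacobson radical of $R$, and $\spec(R/\jj)$ is connected.
\item If an ideal $I$ of $R$ contains a power of $\q$, then $\LL_{\II(R)}(I)=\LL_{\II(R_0)}(I\cap R_0)$. If moreover $I\ne R$ and $\m$ has height two, then $I\cap R_0$ is $\m$-primary.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{2.3}, $\m$ has height at least two, and $T_0=\bigcup_n(R_0:\m^n)$ satisfies $\m^kT_0\subset\m$ for some $k$. Choose $0\ne x\in\m^k$, and choose $y\in\m^k$ outside all associated primes of $R_0/xR_0$ other than $\m$. Then the annihilator of $y$ in $R_0/xR_0$ is killed by a power of $\m$. Thus $t\in T_0$ and $yt\in xT_0$ imply $\m^nt\subset xR_0$ for some $n$, that is, $t\in xT_0$.

Write $R_0/(x,y)=R_0/\mathfrak a\times R_0/\mathfrak b$, where $\mathfrak a\subset\m$ and $\spec(R_0/\mathfrak a)$ is connected. Let $R$ and $T$ arise from $R_0$ and $T_0$ by inverting $1+\mathfrak a$. Then $\q=\mathfrak aR$ lies in the Jacobson radical, $\jj\subset R$, and $\jj^2\subset\q\subset\jj$. This gives 1 and 2. Since $R/\q^n=R_0/\mathfrak a^n$, extension and contraction identify the divisor-closed submonoids of ideals containing a power of $\mathfrak a$ and of $\q$, respectively. If $\m$ has height two, then it is minimal over $(x,y)$, and so $\mathfrak a$ is $\m$-primary.
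\end{proof}

\begin{center}
{\it Up to Theorem \ref{4.7}, we keep $R,T,x,y,\q,\jj$ as above and set $A=R/\jj\subset T/\jj$.}
\end{center}

Let $\mathcal H$ be the semigroup of nonzero $R$-submodules of $T$. Its identity is $R$, and its units $\mathfrak l$ satisfy $\mathfrak lT=T$. If $\m$ has depth at least two, then $T=R$ and $\mathcal H=\II(R)$.

Next we encode $L$ in a family of finite sets. The use of parallel slices of a box to produce several lengths goes back to Kainrath \cite{Ka}. For $\ell\in L$ put $m_\ell=\ell-\min L+1$, and let
\[
E=[1,3]\times\prod_{\ell\in L}[1,m_\ell].
\]
For $j\in[1,m_\ell]$ let $E_{\ell,j}$ be the set of points of $E$ whose $\ell$-coordinate is $j$. Let $(E_\beta)_{\beta\in B_{\ell,j}}$ be the family consisting of $E_{\ell,j}$ and of the sets $E_{\ell,j}\setminus\{e\}$ for all $e\in E_{\ell,j}$ but one. The characteristic vectors $\chi_\beta\in A^E$ of these sets form a basis of $A^{E_{\ell,j}}$. Let $B_0$ be a set with $\min L-2$ elements, and put $E_\beta=\emptyset$ and $\chi_\beta=0$ for $\beta\in B_0$. Let $B$ be the disjoint union of $B_0$ and all $B_{\ell,j}$, and let $\Gamma$ be the disjoint union of $E$ and $B$.

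For $X\subset B$ we set $E_X=\bigcup_{\beta\in X}E_\beta$ and $S_X=X\cup E_X\subset\Gamma$. We call $X$ {\it closed} if the $\chi_\beta$ with $\beta\in X$ generate $A^{E_X}$, and we call $X,X'$ {\it independent} if $S_X\cap S_{X'}=\emptyset$. A nonempty closed set is {\it indecomposable} if it is not the union of two independent nonempty closed sets.

\begin{lemma}\label{4.2}
The maximal families of pairwise independent indecomposable closed sets have precisely the cardinalities $\ell-1$ with $\ell\in L$.
\end{lemma}

\begin{proof}
For $\beta\in B_0$, the only indecomposable closed set containing $\beta$ is $\{\beta\}$, and it belongs to every maximal family. Consider the remaining members of a maximal family.

If $\beta\in B_{\ell,j}$ and $\beta'\in B_{\ell',j'}$ with $\ell\ne\ell'$, then $E_\beta\cap E_{\beta'}\ne\emptyset$, because $|E_{\ell,j}\cap E_{\ell',j'}|\ge3$. So if two values of $\ell$ occur, there is just one remaining member, and the family has cardinality $\min L-1$.

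Suppose that all remaining members lie in $\bigcup_jB_{\ell,j}$ for one $\ell$. The sets $E_{\ell,j}$ are disjoint, so each such member $X$ lies in one $B_{\ell,j}$. From $|X|\ge|E_X|\ge2$ we get $E_X=E_{\ell,j}$ and then $X=B_{\ell,j}$. By maximality all $j$ occur, and the cardinality is $|B_0|+m_\ell=\ell-1$. Conversely, this family is maximal since the $E_{\ell,j}$ cover $E$.
\end{proof}

For $e\in E$ and $\alpha\in\Gamma$ put $\varepsilon_{e,\alpha}=-1$ if $\alpha=e$, put $\varepsilon_{e,\alpha}=1$ if $\alpha\in B$ and $e\in E_\alpha$, and put $\varepsilon_{e,\alpha}=0$ otherwise. Thus a vector $(u_\alpha)\in A^\Gamma$ satisfies $\sum_\alpha\varepsilon_{e,\alpha}u_\alpha=0$ for all $e\in E$ if and only if
\begin{equation}\label{graph}
(u_e)_{e\in E}=\sum_{\beta\in B}u_\beta\chi_\beta .
\end{equation}

Our ideal depends on an index set $\Omega=[1,m]$, which is the disjoint union of $\Gamma$ and of finite sets $\Omega_e$ for $e\in E$, and on polynomials $\rho_i\in Y\Z[Y]$ and integers $n_i\ge2$ for $i\in\Omega$. Let $\mathcal P$ be the partition of $\Omega$ into the sets $\Omega_e$ and the singletons in $\Gamma$. We define
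\[
f_i=x-\rho_i(y),\qquad z_i=y^{n_i}/f_i,\qquad C_i=f_iR+y^{n_i}R,\qquad C_0=\q,
\]
and for $k\in[0,m]$ we consider the ideal
\[
I_k=f_1\cdots f_k\Big(\q+\sum_{\Theta\in\mathcal P}R\sum_{i\in\Theta\cap[1,k]}yz_i\Big).
\]
We shall prove that $I=I_m$ has $L$ as its set of lengths. Each factorization of $I$ will distribute $C_0,\ldots,C_m$ among the factors, and the set $\Omega_e$ will impose the $e$-th equation of \eqref{graph} on the factors not receiving $C_0$. Note that $f_i,y^n$ is a regular sequence in $T$, in either order, for every $n\in\N$.

\begin{lemma}\label{4.3}
The above data can be chosen with the following properties.
\begin{enumerate}
\item[(a)] The coefficient $\sigma(i)$ of $Y$ in $\rho_i$ lies in $\{0,1\}$. It is $0$ on $E$, it is $1$ on $B$, and it takes both values on each $\Omega_e$. Moreover, $|\Omega_e|\ge3$.
\item[(b)] For $i\ne j$, the lowest term of $\rho_i-\rho_j$ is $\pm Y^{o_{ij}}$ with $o_{ij}<n_i$.
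\item[(c)] For $e\in E$ and $\alpha\in\Gamma$, the quotient $-Y^{n_\alpha+1}/\prod_{i\in\Omega_e}(\rho_\alpha-\rho_i)$ is a power series with constant term $\varepsilon_{e,\alpha}$.
\item[(d)] For $k\in\Omega$ and $c_k=1+\sum_{j<k}o_{jk}$, we have $n_k>c_k$ and $y^{n_k-c_k-1}\in I_{k-1}$.
\end{enumerate}
Furthermore, every $I_k$ contains a power of $\q$.
\end{lemma}

\begin{proof}
If (b) holds for the indices up to $k$, then $f_j$ is a unit multiple of $y^{o_{ij}}$ modulo $f_i$ for distinct $i,j\le k$. Inspecting the generators we obtain, for $i\in[1,k]$,
\begin{equation}\label{modf}
I_k+f_iR=C_0\cdots C_k+f_iR=(f_i,y^{N})R,\quad\text{where}\quad N=n_i+1+\sum_{j\le k,\,j\ne i}o_{ij}.
\end{equation}
Since $f_1\cdots f_k\q\subset I_k$, every prime containing $I_k$ contains $\q$. So $I_k$ contains a power of $\q$, and (d) can be met by choosing $n_1,n_2,\ldots$ successively large enough.

To the elements of $\Gamma$ and of auxiliary sets $\Omega'_e$ we assign polynomials of the form $Y^j$ or $Y+Y^j$, with pairwise distinct exponents $j\ge2$, such that (a) holds with $\Omega'_e$ in place of $\Omega_e$. For $\alpha\in\Gamma$ let $b_{e,\alpha}$ be the sum of the numbers $o_{i\alpha}$ over all $i\in\Omega_e'$ and all $i\in\Gamma\setminus\{\alpha\}$ with $\varepsilon_{e,i}\ne0$. Since $b_{e,\alpha}\ge|\Omega'_e|$, we can choose the sets $\Omega_e'$ one after the other so large that $b_{e,\alpha}\ne b_{e',\alpha}$ whenever $e\ne e'$.

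We list $\Gamma$ first, and choose the $n_\alpha$ such that (d) holds and all $n_\alpha-b_{e,\alpha}$ exceed the degrees of the polynomials chosen so far. Then we obtain $\Omega_e$ from $\Omega_e'$ by adding, for each $\alpha$ with $\varepsilon_{e,\alpha}\ne0$, one index with the polynomial
\[
\rho_\alpha\pm Y^{n_\alpha+1-b_{e,\alpha}} .
\]
All differences have lowest coefficient $\pm1$, and $o_{i\alpha}<n_\alpha$ for $\alpha\in\Gamma$ and $i\neq\alpha$. The product in (c) has order $b_{e,\alpha}<n_\alpha$ if $\varepsilon_{e,\alpha}=0$, and order $n_\alpha+1$ otherwise. Of all the signs, only the one belonging to $(e,\alpha)$ affects its lowest term, so they can be chosen to give (c). Finally, we choose the remaining $n_i$ so large that (b) and (d) hold.
\end{proof}

\begin{proposition}\label{4.4}
Let $I=J_1\cdots J_r$ with $J_1,\ldots,J_r\in\mathcal H$. Then $[0,m]$ is a disjoint union of sets $S_1,\ldots,S_r$ such that $J_j\subset\big(\prod_{i\in S_j}C_i\big)T$ for all $j$. For any such decomposition, the set $S_j$ depends only on $J_j$, and we denote it by $S(J_j)$.
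\end{proposition}

\begin{proof}
Modulo $f=f_k$, every product of ideals $C_i$ is generated by a power of $y$, which is a regular element of $T/fT$. Hence, for two such products $P,P'$ and $J,J'\in\mathcal H$ with $J\subset PT$ and $J'\subset P'T$,
\begin{equation}\label{exact}
JJ'T+fT=PP'T+fT\quad\text{implies}\quad JT+fT=PT+fT .
\end{equation}
By \eqref{modf}, $J_j$ therefore determines $\big(\prod_{i\in S_j}C_i\big)T$ modulo each $f_k$. If two subsets of $[0,m]$ differ and $k$ is the largest index where they do, then their products differ modulo $f_k$, because $n_k>c_k$ (for $k=0$ use $f_1$). This proves the last assertion.

We prove the first assertion for $I_k$ and $[0,k]$ by induction on $k$. For $k\ge1$ put $f=f_k$, $M=I_{k-1}$, $c=c_k$, and $n=n_k+c$. By (b), $M+fR=(f,y^c)R$, and $yf_1\cdots f_{k-1}$ is a unit multiple of $y^c$ modulo $f$. Generators of $I_k$ are obtained by multiplying the given generators of $M$ by $f$ and adding $y^{n_k+1}f_1\cdots f_{k-1}$ to one of them (which may be zero). Since $y^{n_k}\in M$, it follows that
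\begin{equation}\label{shape}
I_k\subset fM+y^nR\qquad\text{and}\qquad I_k+y^{n_k}R=fM+y^{n_k}R .
\end{equation}
For $k=0$ put $f=x$, $M=R$, $c=0$, and $n=1$. In both cases $n>2c$ and $I_kT+fT=(f,y^n)T$.

\begin{enumerate}
\item[{\bf A.}] If $I_k=JJ'$ in $\mathcal H$, then $y^c\in JT+fT$ or $y^c\in J'T+fT$.
\end{enumerate}

{\it Proof of} {\bf A}. Write $s\in I_k$ as $s=fa+y^nb$ with $a\in M$ and $b\in R$, and let $a\equiv y^cg\bmod fR$. As $f,y^n$ is a regular sequence in $T$ and $n>c$, the classes $\lambda(s)=g+\jj$ and $\mu(s)=b+\jj$ depend only on $s$. The linear map $(\lambda,\mu)\colon I_k\to A^2$ is surjective. This is clear for $k=0$, and for $k\ge1$ one evaluates it at $yf_1\cdots f_k$ and at the modified generator.

For $u,u'\in J$ and $w,w'\in J'$, the identity $(uw)(u'w')-(uw')(u'w)=0$ is a quadratic relation between $f$ and $y^n$. Its three coefficients lie in $(f,y^n)T$. Reduce them modulo $f$ and cancel $y^{2c}$, $y^c$, and $1$, respectively. Since $n>2c$, we find that all $2\times2$ minors vanish for each of the three matrices $(\lambda(uw))$, $(\mu(uw))$, and $((\lambda+\mu)(uw))$, indexed by $J\times J'$.

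Over the residue field of a prime $\p$ of $A$ we can therefore write $\lambda(uw)=\phi(u)\psi(w)$ and $\mu(uw)=\phi'(u)\psi'(w)$. These two matrices are linearly independent and their sum has rank one. So exactly one of the pairs $\phi,\phi'$ and $\psi,\psi'$ is proportional. Let $\mathfrak d\subset A$ be generated by all elements
\[
\lambda(uw)\mu(uw')-\lambda(uw')\mu(uw),
\]
and define $\mathfrak d'$ in the same way with $J$ and $J'$ interchanged. We have shown that every prime of $A$ contains exactly one of $\mathfrak d$ and $\mathfrak d'$. Since $\spec(A)$ is connected, we may suppose that $\mathfrak d=A$.

Let $uw=fa+y^nb$ and $uw'=fa'+y^nb'$ with $u\ne0$, and put $\delta=ab'-a'b$. Then
\[
f\delta=u(b'w-bw')\qquad\text{and}\qquad y^n\delta=u(aw'-a'w).
\]
Hence $\delta/u\in f^{-1}T\cap y^{-n}T=T$, and so $\delta\in JT$. Modulo $f$, the element $\delta$ is $y^c$ times a representative of the displayed generator of $\mathfrak d$. These representatives generate the unit ideal of $R$, and thus $y^c\in JT+fT$. \qed({\bf A})

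\smallskip
Let $I_k=J_1\cdots J_r$, and let $j$ be minimal with $y^c\notin J_1\cdots J_jT+fT$. By {\bf A}, $y^c\in J_{j+1}\cdots J_rT+fT$. So $J=\prod_{i\ne j}J_i$ satisfies $y^{2c}\in JT+fT$, and hence $J_j\subset(f,y^{n'})T$ with $n'=n-2c$. For $k=0$ this is the assertion.

For $k\ge1$ set $J'=\{t\in T\mid ft\in J_j+y^{n'}T\}\in\mathcal H$. Then $J_j+y^{n'}T=fJ'+y^{n'}T$. Multiplying by $J$, using \eqref{shape}, and cancelling $f$ modulo $y^{n'}T$, we obtain $M+y^{n'}T=JJ'+y^{n'}T$. By (d), $y^{n'}T\subset\jj M$, so Nakayama's Lemma gives $M=JJ'$.

Apply the induction hypothesis to the factors $J'$ and $J_i$ ($i\ne j$) of $M$. Let $P'$ be the product assigned to $J'$, say $P'+fR=(f,y^{c'})R$. By \eqref{exact}, $JT+fT=(f,y^{c-c'})T$, and therefore $J_j\subset(f,y^{n_k+c'})T$. By the definition of $J'$ this yields
\[
J_j\subset fJ'+y^{n_k+c'}T\subset fP'T+y^{n_k}(P'+fR)T\subset C_kP'T,
\]
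where the last step uses $y^{n_k}\in M\subset P'T$. This completes the induction.
\end{proof}

To determine the divisors of $I$ we introduce coordinates. For $S\subset\Omega$ put $f_S=\prod_{i\in S}f_i$ and $N_S=R+\sum_{i\in S}Rz_i$. For $i\ne j$ let $z_i(j)=y^{n_i}/(\rho_j(y)-\rho_i(y))$, which lies in $yR$ by (b). We have
\begin{equation}\label{partial}
z_iz_j=z_j(i)z_i+z_i(j)z_j\qquad\text{and}\qquad xz_i=y^{n_i}+\rho_i(y)z_i .
\end{equation}
Thus $\prod_{i\in S}C_i=f_SN_S$ and $\q N_S=\q+\sum_{i\in S}Ryz_i$. We write elements $u\in N_\Omega T$ and $w\in\q N_\Omega T$ as
\[
u=u_0+\sum_{i}u_iz_i\qquad\text{and}\qquad w=w^{(0)}(y-x)+w^{(1)}x+\sum_iw_i\,yz_i
\]
with coefficients in $T$. If such a sum is zero, then multiplication by $f_\Omega$ and reduction modulo $f_i$ show that its $i$-th coefficient lies in $f_iT$. Since $n_i\ge2$, the other coefficients then lie in $\jj$. So the classes of all coefficients in $T/\jj$ are well defined. We call them the {\it coordinates} and denote them by the same letters. The class $\res_i(w)$ of the $i$-th coefficient of $w$ in $T/f_iT$ is well defined too.

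Let $u\in N_ST$ and $w\in\q N_{\Omega\setminus S}T$. By \eqref{partial}, the coordinates of $uw\in\q N_\Omega T$ are
\begin{equation}\label{coord}
(uw)^{(\tau)}=u_0w^{(\tau)}\quad(\tau=0,1),\qquad
(uw)_i=\begin{cases}u_iw^{(\sigma(i))}&\text{if }i\in S,\\ u_0w_i&\text{if }i\notin S.\end{cases}
\end{equation}
For $e\in E$ put $T_e=\prod_{i\in\Omega_e}T/f_iT$, let $R_e$ be the image of $R$ in $T_e$, and let $\res^e=(\res_i)_{i\in\Omega_e}$. If $S\subset\Gamma$, substituting $z_\alpha(i)$ for $z_\alpha$ in the $i$-th component defines a linear map $\ev^e\colon N_ST\to T_e$, and \eqref{partial} gives
\begin{equation}\label{resev}
\res^e(uw)=\ev^e(u)\res^e(w).
\end{equation}

Let $S\subset\Gamma$ and $u^*\in N_S$ with $u_0^*=1$. Then $\ev^e(u^*)\in1+yT_e$ is a unit, and we define
\[
D(S,u^*)=\{w\in\q N_{\Omega\setminus S}\mid\ev^e(u^*)\res^e(w)\in R_e\text{ for all }e\in E\}.
\]
This module $D$ is generated by $x$, $y$, the $yz_\alpha$ with $\alpha\in\Gamma\setminus S$, and, for each $e$, one element $\sum_{i\in\Omega_e}t_iyz_i$ with $t_i\in1+\jj$ whose image under $\res^e$ is $\ev^e(u^*)^{-1}$. Hence
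\begin{equation}\label{D}
\begin{gathered}
\text{the coordinates identify $D/\jj D$ with the module of those vectors}\\
\text{in $A^2\times A^{\Omega\setminus S}$ which are constant on every $\Omega_e$.}
\end{gathered}
\end{equation}
In particular, $I=f_\Omega\Lambda$ with $\Lambda=D(\emptyset,1)$.

\begin{lemma}\label{4.5}
Let $e\in E$ and $u,u^*\in N_\Gamma$ with $u_0=0$ and $u_0^*=1$. Then $\ev^e(u)\in R_e\ev^e(u^*)$ if and only if $\sum_{\alpha\in\Gamma}\varepsilon_{e,\alpha}u_\alpha=0$ in $A$.
\end{lemma}

\begin{proof}
We compute in $T_e$, where $y$ is regular and $x\in yT_e$. Let $\jj_e\subset R_e$ be the image of $\jj$. Put $d=|\Omega_e|\ge3$, $h=\prod_{i\in\Omega_e}f_i$, and $\theta=x^{d-1}/y\in yT_e$. Since $h\in x^d+y\q^{d-1}$ vanishes in $T_e$, we have $\jj_e\theta\subset\jj_e$. The kernel of $T\to T_e$ is $hT$, because each $f_j$ is regular modulo the other $f_i$. So for $t\in R$, the relation $t\theta\in\jj_e$ implies $tx^{d-1}\in(y,h)T=(y,x^d)T$, and hence it is equivalent to $t\in\jj$.

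Division with remainder gives $h=f_\alpha g+\prod_{i\in\Omega_e}(\rho_\alpha(y)-\rho_i(y))$ with $g\in x^{d-1}+y\q$. Multiply by $\ev^e(z_\alpha)$ and use $f_\alpha\ev^e(z_\alpha)=y^{n_\alpha}$. By Lemma \ref{4.3}(c), we get $y\ev^e(z_\alpha)=\eta g$ with $\eta\in\varepsilon_{e,\alpha}+yR$. Thus $\ev^e(z_\alpha)\in\varepsilon_{e,\alpha}\theta+\jj_e$, and $\ev^e(u)\in\jj_e$ holds if and only if $\sum_\alpha\varepsilon_{e,\alpha}u_\alpha=0$.

It also follows that $\jj_e\ev^e(u^*)\subset\jj_e$. Equality holds, since $T_e$ is finite over $R$ and so the inverse of $\ev^e(u^*)$ is a polynomial in $\ev^e(u^*)$ over $R$. If $\ev^e(u)=t\ev^e(u^*)$ with $t\in R$, then the image of $t$ lies in $yT_e$, whence $t\in\jj$. Therefore $\ev^e(u)\in R_e\ev^e(u^*)$ is equivalent to $\ev^e(u)\in\jj_e$.
\end{proof}

Let $X$ be closed and $S=S_X$. Let $U_X\subset A^S$ be the module of vectors which satisfy \eqref{graph} when extended by zero. We say that $J\in\mathcal H$ is {\it of type $X$} if $J=\mathfrak lf_SJ_0$, where $\mathfrak l\in\mathcal H^\times$ and $J_0$ is an $R$-submodule of $N_S$ whose coordinate vectors form the module
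\begin{equation}\label{type}
A(1,c)+(0\times U_X)\subset A\times A^S\qquad\text{for some }c\in A^S .
\end{equation}
Modules of type $X$ exist for every closed $X$. If $X\ne\emptyset$, they lie in $\jj$ and so are proper ideals of $R$. Those of type $\emptyset$ are the units of $\mathcal H$, and the only ideal of $R$ among them is $R$.

\begin{proposition}\label{4.6}~
\begin{enumerate}
\item If $X$ and $X'$ are independent closed sets, then the modules of type $X\cup X'$ are precisely the products of a module of type $X$ and a module of type $X'$.
\item If $J$ is of type $X$, then $I=JJ'$ for a proper ideal $J'$ of $R$, and $S(J)=S_X$.
\item If $I=JJ'$ in $\mathcal H$ and $0\notin S(J)$, then $J$ is of type $X$ for a closed set $X$, and $J'$ is uniquely determined by $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J_0\subset N_S$ be as in \eqref{type}. The module $U_X$ projects onto $A^X$ and, as $X$ is closed, onto $A^{E_X}$. By \eqref{coord}, the coordinate vectors of $xJ_0$ and $(y-x)J_0$ together fill $A^2\times A^S$. So $\q J_0=\q N_S$ by Nakayama's Lemma, and $\jj N_S=\jj J_0\subset J_0$. Thus $J_0$ is determined by its coordinate vectors.

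\smallskip
1. By \eqref{partial}, the product of modules with data $(X,c)$ and $(X',c')$ has the coordinate vectors $A(1,c,c')+(0\times U_X\times U_{X'})$, and $U_{X\cup X'}=U_X\times U_{X'}$. Now use the preceding observation.

\smallskip
2. Choose $u^*\in J_0$ with $u_0^*=1$, and let $D=D(S,u^*)$. Lemma \ref{4.5} gives $\ev^e(J_0)\subset R_e\ev^e(u^*)$ for all $e$, so $J_0D\subset\Lambda$ by \eqref{resev}. The product $J_0D$ contains $\q J_0=\q N_S$ and $u^*D$. By \eqref{coord} and \eqref{D}, these generate $\Lambda$ modulo $\jj\Lambda$. Hence $J_0D=\Lambda$, and we take $J'=\mathfrak l^{-1}f_{\Omega\setminus S}D\subset\jj$. Proposition \ref{4.4} shows that $S(J)=S$.

\smallskip
3. Put $S=S(J)$. By Proposition \ref{4.4}, $J_0=f_S^{-1}J\subset N_ST$ and $J_0'=f_{\Omega\setminus S}^{-1}J'\subset\q N_{\Omega\setminus S}T$, and $J_0J_0'=\Lambda$. Below, $u$ runs over $J_0$ and $w$ over $J_0'$.

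Let $\mathfrak l$ and $\mathfrak l'$ be the preimages in $T$ of the set of all $u_0$ and of the set of all $w^{(0)}$. By \eqref{coord}, $\mathfrak l\mathfrak l'+\jj=R$, and so $\mathfrak l\mathfrak l'=R$. We replace $J_0$ by $\mathfrak l^{-1}J_0$ and $J_0'$ by $\mathfrak lJ_0'$, noting that $\mathfrak l$ depends only on $J$. Now the $u_0$ run through $A$, and we fix $u^*\in J_0$ with $u_0^*=1$. By \eqref{coord}, all coordinates of all $w$ lie in $A$, the pairs $(w^{(0)},w^{(1)})$ fill $A^2$, and consequently all $u_i$ lie in $A$. Since $\jj\subset R$, this means $J_0\subset N_S$ and $J_0'\subset\q N_{\Omega\setminus S}$.

Assume that there is some $i\in S\cap\Omega_e$. Choose $j\in\Omega_e$ with $\sigma(j)\ne\sigma(i)$, and recall that $(uw)_i=(uw)_j$. If $j\in S$, then $u_iw^{(\sigma(i))}=u_jw^{(\sigma(j))}$ for all $u$ and $w$. So all $u_i$ vanish, and the $i$-th coordinate vanishes on $\Lambda$. If $j\notin S$, then $w_j=u_i^*w^{(\sigma(i))}$ for all $w$, and by \eqref{coord} the same linear relation holds on $\Lambda$. Both conclusions fail for the element $\sum_{k\in\Omega_e}yz_k\in\Lambda$. Therefore $S\subset\Gamma$.

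By \eqref{resev}, $J_0'\subset D=D(S,u^*)$. By \eqref{coord}, the coordinate vectors of $J_0'$ are the projections to $A^2\times A^{\Omega\setminus S}$ of those of $\Lambda$. So $J_0'=D$ by \eqref{D} and Nakayama's Lemma, and $J'$ is determined by $J$.

Since $\ev^e(u^*)^{-1}\in\res^e(D)$, formula \eqref{resev} now shows that $\ev^e(J_0)\subset R_e\ev^e(u^*)$. Let $U\subset A^S$ consist of the vectors $(u_\alpha)_{\alpha\in S}$ for all $u$ with $u_0=0$. By Lemma \ref{4.5}, they satisfy \eqref{graph}. Put $X=S\cap B$. We have
\[
\big((uw)^{(0)},((uw)_e)_{e\in S\cap E}\big)=w^{(0)}\big(u_0,(u_e)_{e\in S\cap E}\big),
\]
and these vectors generate $A\times A^{S\cap E}$ by \eqref{D}. So $U$ projects onto $A^{S\cap E}$. Using $w^{(1)}$, we see likewise that $U$ projects onto $A^X$. By \eqref{graph}, the $\chi_\beta$ with $\beta\in X$ generate exactly $A^{S\cap E}$. Thus $X$ is closed, $S=S_X$, and $U=U_X$.
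\end{proof}

\begin{theorem}\label{4.7}
Let $R_0$ be a Noetherian domain with a nonzero maximal ideal $\m$ which is not thin. Then every finite nonempty set $L\subset\N_{\ge2}$ is the set of lengths of an ideal in $\II(R_0)$. If $\m$ has height two, this ideal can be chosen $\m$-primary.
\end{theorem}

\begin{proof}
By Lemmas \ref{4.1} and \ref{4.3}, it suffices to show that $\LL_{\II(R)}(I)=L$. Let $I=J_1\cdots J_rJ'$ be a product of proper ideals, arranged such that $0\in S(J')$. By Propositions \ref{4.4} and \ref{4.6}, the ideals $J_1,\ldots,J_r$ have types $X_1,\ldots,X_r$ which are nonempty and pairwise independent. Conversely, by Proposition \ref{4.6}, any ideals of pairwise independent nonempty types occur in such a product, and they determine $J'$.

We apply this description to refinements of the product. If $J_i$ is a product of two proper ideals, their types decompose $X_i$. With Proposition \ref{4.6}.1, it follows that $J_i$ is an atom if and only if $X_i$ is indecomposable. If $J'$ is a product of two proper ideals, one of them has a nonempty type independent of all $X_i$. Conversely, if $J$ has such a type, then $I=J_1\cdots J_rJJ''$ with a proper ideal $J''$, and $J'=JJ''$ by uniqueness.

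Every nonempty closed set contains an indecomposable one. So the product is a factorization into atoms if and only if $X_1,\ldots,X_r$ is a maximal family as in Lemma \ref{4.2}, and every maximal family occurs. Hence the lengths $r+1$ are precisely the elements of $L$.
\end{proof}

\section{Monoids of ideals of Noetherian domains}\label{5}

Combining Sections \ref{3} and \ref{4}, we arrive at the main result of the paper.

\begin{theorem}\label{5.1}
Let $R$ be a Noetherian domain, not a field, which is semilocal or satisfies $(R:\overline R)\ne0$. Then the following statements are equivalent{\rm\,:}
\begin{enumerate}
\item[(a)] $\II(R)$ has finite catenary degree.
\item[(b)] $\II(R)$ has a finite set of distances.
\item[(c)] Some finite nonempty subset of $\N_{\ge2}$ is not a set of lengths in $\II(R)$.
\item[(d)] For every maximal ideal $\m$, the completion of $R_\m$ has an associated prime of dimension one.
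\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear, and (c) $\Rightarrow$ (d) is Theorem \ref{4.7}.

(d) $\Rightarrow$ (a) First we note that $R_\m$ is a discrete valuation domain for almost all maximal ideals $\m$. There is nothing to show if $R$ is semilocal, so let $0\ne c\in(R:\overline R)$. Every $R_\m$ has depth one by Lemma \ref{2.3}. Hence the maximal ideals containing $c$ are associated primes of $R/cR$, and there are finitely many of them. For all others, $R_\m$ is integrally closed of depth one.

In particular, only finitely many maximal ideals have height at least two. Let $R'$ be the semilocalization of $R$ at these ideals, with $R'=K$ if there are none. Extension of ideals defines an injective homomorphism
\[
\II(R)\longrightarrow\II(R')\times\coprod_{\m\in\max(R)\cap\mathfrak X(R)}\II(R_\m).
\]
It is surjective. Indeed, a proper nonzero ideal of $R_\m$ contracts to an $\m$-primary ideal. Moreover, the contraction of a nonzero ideal of $R'$ lies in no maximal ideal of height one, since all its associated primes survive in $R'$. Now apply Proposition \ref{3.1} to $R'$ (if $R'\ne K$) and Proposition \ref{3.3} to the finitely many $R_\m$ of dimension one which are not discrete valuation domains.
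\end{proof}

\begin{corollary}\label{5.2}
Let $R$ be as in Theorem \ref{5.1}, and suppose that $R$ is integrally closed, or excellent, or a homomorphic image of a Cohen--Macaulay ring. For example, $R$ may be any domain, not a field, which is finitely generated over $\Z$ or over a field.
\begin{enumerate}
\item If $\dim R=1$, then $\II(R)$ has finite catenary degree and satisfies the Structure Theorem for Sets of Lengths.
\item If $\dim R\ge2$, then the system of sets of lengths of $\II(R)$ is full. In particular, the Structure Theorem fails, and the catenary degree and the monotone catenary degree are infinite.
\end{enumerate}
\end{corollary}

\begin{proof}
This follows from Theorem \ref{3.4}, Lemma \ref{2.3}, and Theorem \ref{4.7}.
\end{proof}

\begin{corollary}\label{5.3}
For every order $\mathcal O$ in a number field, $\II(\mathcal O)$ satisfies the Structure Theorem for Sets of Lengths. On the other hand, every finite nonempty set $L\subset\N_{\ge2}$ is a set of lengths in $\II(\mathcal O)$ for some order $\mathcal O$.
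\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{3.4}. Let $\m=(2,X)\subset\Z[X]$, and let $I$ be an $\m$-primary ideal with $\LL(I)=L$. For large $n$, the irreducible polynomial $g=X^n-2^{n+1}$ lies in $\m I$. For ideals $J,J_1,J_2$ containing $I$, Nakayama's Lemma shows that $J=J_1J_2+(g)$ is equivalent to $J=J_1J_2$. So the ideal $I/(g)$ of the order $\Z[X]/(g)$ has the same factorizations as $I$.
\end{proof}

\begin{remark}\label{5.4}~

1. Condition (d) of Theorem \ref{5.1} cannot be replaced by $\dim R=1$. By a theorem of Lech \cite{Le}, every complete Noetherian local ring of positive depth containing a field is the completion of a Noetherian local domain. Apply this to $k[\![X_1,\ldots,X_n,Z]\!]/(X_1Z,\ldots,X_nZ)$ for a field $k$. We obtain an $n$-dimensional local domain whose maximal ideal is thin, and hence whose monoid of nonzero ideals has finite catenary degree.

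2. If (d) holds and $\dim R\ge2$, then we have proved the finiteness of the catenary degree but not the Structure Theorem for Sets of Lengths. We do not know whether the latter holds for all such domains. They do not occur in the classes of Corollary \ref{5.2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BaGR} A. Bashir, A. Geroldinger, and A. Reinhart, \emph{On the arithmetic of stable domains}, Comm. Algebra \textbf{49} (2021); arXiv:2007.05574.

\bibitem{BC} N. Bogdanovic and L. Cossu, \emph{On atoms and their density in the monoid of monomial ideals}, arXiv:2609.17202.

\bibitem{BCK} N. Bogdanovic, L. Cossu, and M.A. Khadam, \emph{On the arithmetic of polynomial ideals}, arXiv:2510.24455.

\bibitem{BrGR} J. Brantner, A. Geroldinger, and A. Reinhart, \emph{On monoids of ideals of orders in quadratic number fields}, Advances in Rings, Modules and Factorizations, Springer, 2020; arXiv:1901.04528.

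\bibitem{BS} M.P. Brodmann and R.Y. Sharp, \emph{Local Cohomology}, Cambridge University Press, 1998.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{FGKT} Y. Fan, A. Geroldinger, F. Kainrath, and S. Tringali, \emph{Arithmetic of commutative semigroups with a focus on semigroups of ideals and modules}, J. Algebra Appl. \textbf{16} (2017); arXiv:1612.03116.

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GK} A. Geroldinger and M.A. Khadam, \emph{On the arithmetic of monoids of ideals}, Ark. Mat. \textbf{60} (2022); arXiv:2106.00968.

\bibitem{GR} A. Geroldinger and A. Reinhart, \emph{The monotone catenary degree of monoids of ideals}, Internat. J. Algebra Comput. \textbf{29} (2019); arXiv:1709.10270.

\bibitem{GRo} A. Geroldinger and M. Roitman, \emph{On strongly primary monoids and domains}, Comm. Algebra \textbf{48} (2020); arXiv:1807.10683.

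\bibitem{Ka} F. Kainrath, \emph{Factorization in Krull monoids with infinite class group}, Colloq. Math. \textbf{80} (1999), 23--30.

\bibitem{Le} C. Lech, \emph{A method for constructing bad Noetherian local rings}, Lecture Notes in Math. 1183, Springer, 1986, 241--247.

\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
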